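\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Risk}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cond}[theo]{Condition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{A short proof of the asymptotic optimality of Cross Validation for Gaussian processes in the misspecified case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that a Gaussian process is observed at independent uniform points of a growing domain, and that its covariance function is estimated within a parametric family which need not contain it. Bachoc proved that Cross Validation then asymptotically minimizes the integrated square prediction error. We give a short and self-contained proof of this theorem, and of its counterpart for Maximum Likelihood. The Cross Validation criterion is compared directly with the prediction error, through a deterministic inequality which controls the effect of deleting one observation. No spatial blocks, moments of products of random matrices or Sobolev embedding are needed. The proof also yields a rate of convergence, and it requires only Lipschitz dependence on the $p$ covariance parameters, instead of $p+1$ derivatives.
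\end{abstract}

\section{Introduction} \label{section:introduction}

Kriging predicts a random field from finitely many observations, with weights computed from a covariance function \citep{stein99,rasmussen06}. This function is usually selected in a parametric family, by Maximum Likelihood (ML) or by leave-one-out Cross Validation (CV). The family is called misspecified when it does not contain the true covariance function. In that case the two methods can behave very differently, and the experiments of \cite{bachoc13} indicate that CV can give the better predictions when the observation points are irregularly spaced.

\cite{bachoc18} gave a theoretical basis to this finding, for $n$ independent observation points, uniform on a cube of volume $n$. His main theorem states that the CV estimator attains the smallest integrated square prediction error available in the family, up to a term that vanishes in probability. A companion theorem states that the ML estimator does the same for a Kullback-Leibler divergence.

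Most increasing-domain results assume a minimal distance between observation points, or spectral conditions that are verified by means of one (\citealp{mardia84,bachoc14}; see the survey \citealp{bachoc20}). Independent points form clusters, so that covariance matrices have unbounded norms. The proof of \cite{bachoc18}, which is the only one we are aware of, overcomes this by showing that the CV criterion and the prediction error each concentrate around their mean. It cuts the domain into cells, approximates the covariance matrices by block-diagonal ones, controls the dependence between the cell counts, and bounds moments of products of random matrices. Uniformity in the parameter comes from a Sobolev embedding. In the arXiv version, to which our numbered references point, this takes ten intermediate results, resting on fifteen technical lemmas proved in a supplement.

In this paper we bound the difference between the CV criterion and the prediction error, without studying either of them separately. There are three steps.
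\begin{enumerate}
\item Deleting observation $j$ changes the leave-one-out residual at point $i$ by an amount proportional to the entry $(i,j)$ of the inverse covariance matrix. The rows of this matrix have bounded Euclidean norm, whatever the clusters. By exchangeability, the mean square change is thus $O(1/n)$.
\item Given the Gaussian process, the observations are independent and identically distributed. An orthogonality argument then shows that, for a fixed parameter, CV estimates the prediction error plus the noise variance with mean square error $O(1/n)$.
\item Clusters cost only logarithmic factors in the Lipschitz constants with respect to the parameter. The rate in step 2 absorbs these factors, so that a finite grid gives uniformity.
\end{enumerate}

Step 2 belongs to the theory of algorithmic stability, which goes back to \cite{rogers78} and \cite{devroye79}; see also \cite{bousquet02} and the survey \cite{lei25}. Bounding the covariance of two validation errors by a mean square stability coefficient is due to \cite{kale11}, with refinements in \cite{kumar13} and \cite{bayle20}. The closest statement is that of \cite{rad20}, who use leave-two-out fits to obtain an $O(1/n)$ bound for high-dimensional penalized generalized linear models. Step 1 starts from the residual formula of \cite{dubrule83}, in the block form given by \cite{ginsbourger21}. The row sum bound on matrix norms in step 3 is standard for separated points \citep{bachoc14,bachoc20}. From \cite{bachoc18} we keep the reduction to uniform convergence and the idea of viewing the prediction point as an additional observation point. Our contribution is the stability estimate for Kriging in step 1, and the observation that, together with step 3, it replaces all of the spatial approximation. Each of these ingredients is proved below.

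Section \ref{section:context} describes the model and the estimators. Section \ref{section:results} states the two theorems, and Section \ref{section:discussion} comments on them. The appendix contains the complete proofs.

\section{Context} \label{section:context}

\subsection{Presentation and notation for the covariance model}

Let $Y$ be a centered stationary Gaussian process on $\RR^d$, with continuous covariance function $K_0$. Being mean square continuous, $Y$ has a jointly measurable version, which we use throughout. The data are the points $X=(X_1,\dots,X_n)$ and the vector $y=(y_1,\dots,y_n)^t$, where
\[
y_i = Y(X_i)+\epsilon_i
\]
and the $\epsilon_i$ are independent $\N(0,\delta_0)$ variables, with $\delta_0\geq 0$.

The model is a family $\{(K_\theta,\delta_\theta),\ \theta\in\Theta\}$ of measurable stationary covariance functions and positive noise variances, indexed by a compact cube $\Theta=[\theta_{inf},\theta_{sup}]^p$. It may or may not contain $(K_0,\delta_0)$. We set
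\[
(R_\theta)_{ij}=K_\theta(X_i-X_j)+\delta_\theta\mathbf{1}_{i=j},
\qquad
(R_0)_{ij}=K_0(X_i-X_j)+\delta_0\mathbf{1}_{i=j}.
\]
For $S\subset[n]=\{1,\dots,n\}$, the Kriging predictor built on the observations indexed by $S$ is
\begin{equation} \label{eq:predictor}
\hat y_{\theta,S}(t)=\sum_{j\in S}K_\theta(t-X_j)\left(\left[(R_\theta)_{SS}\right]^{-1}y_S\right)_j ,
\end{equation}
where subscripts denote submatrices and subvectors. We abbreviate $\hat y_{\theta,[n]}$ to $\hat y_\theta$.

\subsection{Maximum Likelihood and Cross Validation estimators}

The estimators $\hat\theta_{ML}$ and $\hat\theta_{CV}$ are arbitrary measurable minimizers over $\Theta$ of, respectively,
\[
L_\theta=\frac1n\log\det R_\theta+\frac1n y^tR_\theta^{-1}y
\qquad\text{and}\qquad
CV_\theta=\frac1n\sum_{i=1}^n\left(y_i-\hat y_{\theta,[n]\setminus\{i\}}(X_i)\right)^2 .
\]

\subsection{Random spatial sampling}

\begin{cond} \label{cond:sampling}
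The points $X_1,\dots,X_n$ are independent and uniform on $\X_n=[0,n^{1/d}]^d$. The process $Y$, the points and the noise variables are mutually independent.
\end{cond}

In particular, each point has density at most $1/n$, and the law of $y$ given $X$ is $\N(0,R_0)$.

\section{Asymptotic optimality results} \label{section:results}

\subsection{Technical assumptions}

We write $|\cdot|$ for the maximum norm on $\RR^d$ and $\RR^p$.

\begin{cond} \label{cond:true}
The function $K_0$ is continuous and square integrable on $\RR^d$.
\end{cond}

\begin{cond} \label{cond:model}
There is a bounded, integrable and even function $\varphi:\RR^d\to[0,\infty)$ such that, for all $t\in\RR^d$ and $\theta,\theta'\in\Theta$,
\[
|K_\theta(t)|\leq\varphi(t),\qquad |K_\theta(t)-K_{\theta'}(t)|\leq|\theta-\theta'|\,\varphi(t).
\]
The map $\theta\mapsto\delta_\theta$ is Lipschitz, and $\inf_{\theta\in\Theta}\delta_\theta>0$.
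\end{cond}

Conditions 3.1 and 3.2 of \cite{bachoc18} require that $K_0$, $K_\theta$ and the $\theta$-derivatives of $K_\theta$ up to order $p+1$ be bounded by a multiple of $1/(1+|t|^{d+1})$. They also require that $K_0$ be continuous, and that $\delta_\theta$ be bounded away from zero with bounded derivatives up to order $p+1$. By the mean value theorem they imply the two conditions above, with $\varphi$ a multiple of $1/(1+|t|^{d+1})$. Our results therefore contain Theorems 3.3 and 3.4 of that paper. They hold with the rate
\[
\rho_n=n^{-1/(p+2)}(\log n)^2 ,
\]
which tends to zero.

\subsection{Maximum Likelihood}

Twice the Kullback-Leibler divergence of $\N(0,R_\theta)$ from $\N(0,R_0)$, divided by $n$, equals
\[
D_{n,\theta}=\frac1n\left\{\log\det R_\theta-\log\det R_0+\Tr(R_0R_\theta^{-1})\right\}-1 .
\]
The term $\log\det R_0$ cancels in the following statement, and can be dropped if $R_0$ is singular.

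\begin{theo} \label{theo:ML}
If Conditions \ref{cond:sampling}, \ref{cond:true} and \ref{cond:model} hold, then
\[
D_{n,\hat\theta_{ML}}=\inf_{\theta\in\Theta}D_{n,\theta}+O_p(\rho_n).
\]
\end{theo}

\subsection{Cross Validation}

The integrated square prediction error is
\[
E_{n,\theta}=\frac1n\int_{\X_n}\left(\hat y_\theta(t)-Y(t)\right)^2dt .
\]
It involves the same realization of $Y$ as the data. The main theorem is the following.

\begin{theo} \label{theo:CV}
If Conditions \ref{cond:sampling}, \ref{cond:true} and \ref{cond:model} hold, then $\sup_{\theta\in\Theta}|CV_\theta-\delta_0-E_{n,\theta}|=O_p(\rho_n)$ and
\[
E_{n,\hat\theta_{CV}}=\inf_{\theta\in\Theta}E_{n,\theta}+O_p(\rho_n).
\]
\end{theo}

\begin{rem}
Kriging is kernel ridge regression with penalty $\lambda=\delta_\theta/n$. The uniform stability bounds of \cite{bousquet02} are proportional to $1/(\lambda n)$, so that they do not tend to zero here. Indeed, deleting an observation can change nearby predictions by an amount of order one. Lemma \ref{lem:stability} shows that stability nevertheless holds on average over the deleted point. It does so without any estimate of the spatial decay of the Kriging weights.
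\end{rem}

\section{Discussion} \label{section:discussion}

\cite{bachoc18} asks, after his Condition 3.2, whether the requirement of $p+1$ derivatives can be relaxed. Theorems \ref{theo:ML} and \ref{theo:CV} show that a Lipschitz condition is enough. They also allow a true covariance function that is square integrable without being integrable.

The proof separates the roles of the assumptions. For a fixed $\theta$, it uses only the lower bound on $\delta_\theta$, the upper bound on $K_\theta(0)+\delta_\theta$ and Condition \ref{cond:true}. The decay of $K_\theta$ serves only for uniformity in $\theta$. The exponent $1/(p+2)$ comes from the grid, and we do not claim that it is optimal. As in \cite{bachoc18}, the lower bound on $\delta_\theta$ is essential to the argument, while the true noise variance $\delta_0$ may be zero. We refer to that paper for simulations comparing the two estimators.

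\appendix

\section{Proofs} \label{section:proofs}

\subsection{Notation}

Conditions \ref{cond:sampling}, \ref{cond:true} and \ref{cond:model} are in force, and $n\geq3$. The letter $C$ stands for a finite deterministic constant, independent of $n$ and $\theta$, which may change at each occurrence. We write $\|\cdot\|$ for the norms of $\RR^m$ and $L^2(\X_n)$ and for the associated operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

We add an independent pair $(X_{n+1},\epsilon_{n+1})$ with the law of $(X_1,\epsilon_1)$, and set $y_{n+1}=Y(X_{n+1})+\epsilon_{n+1}$. Definition \eqref{eq:predictor} then extends to $S\subset[n+1]$. Let $Q_\theta=R_\theta^{-1}$. The matrices $R_\theta$, $Q_\theta$, $R_0$ and the vector $y$ are formed from the first $m$ observations, where $m=n$ except in Lemma \ref{lem:stability}, which also allows $m=n+1$.

The eigenvalues of $R_\theta$ are at least $\delta_\theta$, and the points have density at most $1/n$. Hence, for both values of $m$,
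\begin{equation} \label{eq:basic}
\|Q_\theta\|\leq C,
\qquad
\EE\|R_0\|_F^2\leq m\,(K_0(0)+\delta_0)^2+\frac{m^2}{n}\int_{\RR^d}K_0^2\leq Cn .
\end{equation}
Write $R=R_\theta$ and $Q=Q_\theta$, let $B\subset[m]$ have one or two elements, and let $S=[m]\setminus B$. Block inversion gives $(Q_{BB})^{-1}=R_{BB}-R_{BS}(R_{SS})^{-1}R_{SB}$ and $Q_{BS}=-Q_{BB}R_{BS}(R_{SS})^{-1}$. Therefore
\begin{equation} \label{eq:block}
Q_{BB}\,\big(y_i-\hat y_{\theta,S}(X_i)\big)_{i\in B}=(Qy)_B,
\qquad
\|(Q_{BB})^{-1}\|\leq\Tr R_{BB}\leq C .
\end{equation}

Finally, let $\psi=\varphi+\varphi*\varphi$, where $*$ is convolution, and define the random variable $\Lambda$ and the operator $T_\theta:\RR^n\to L^2(\X_n)$ by
\[
\Lambda=1+\max_{i\leq n}\sum_{j=1}^n\psi(X_i-X_j),
\qquad
(T_\theta a)(t)=\sum_{j=1}^na_jK_\theta(t-X_j).
\]
The two lemmas of Section \ref{subsection:technical} are used for both theorems. Their proofs do not depend on Sections \ref{subsection:ML} and \ref{subsection:CV}.

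\subsection{Proofs for Maximum Likelihood} \label{subsection:ML}

\begin{proof}[Proof of Theorem \ref{theo:ML}]
Let $G_\theta=\{y^tQ_\theta y-\Tr(R_0Q_\theta)\}/n$, so that $L_\theta-D_{n,\theta}-G_\theta$ does not depend on $\theta$. By the variance formula for Gaussian quadratic forms and \eqref{eq:basic},
\[
\EE G_\theta^2=\frac{2}{n^2}\,\EE\Tr(R_0Q_\theta R_0Q_\theta)\leq\frac{C}{n^2}\,\EE\|R_0\|_F^2\leq\frac Cn .
\]
Also, $|G_\theta-G_{\theta'}|\leq\|Q_\theta-Q_{\theta'}\|\,(\|y\|^2+\Tr R_0)/n$, where $\EE\|y\|^2=\Tr R_0\leq Cn$. By Lemma \ref{lem:operators}, the map $\theta\mapsto G_\theta$ thus has Lipschitz constant $O_p(\log n)$. Lemma \ref{lem:grid} concludes the proof.
\end{proof}

\subsection{Proofs for Cross Validation} \label{subsection:CV}

In this section, $G_\theta=CV_\theta-\delta_0-E_{n,\theta}$.

\begin{lem} \label{lem:lipschitz}
The map $\theta\mapsto G_\theta$ has Lipschitz constant $O_p((\log n)^2)$.
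\end{lem}

\begin{proof}
Let $W_\theta$ be the diagonal matrix with entries $1/(Q_\theta)_{ii}$. By \eqref{eq:block} with $B=\{i\}$, we have $\|W_\theta\|\leq C$ and
\[
n\,CV_\theta=\|W_\theta Q_\theta y\|^2 .
\]
By definition, $n\,E_{n,\theta}=\|T_\theta Q_\theta y-Y\|^2$. Since $W_\theta-W_{\theta'}=W_\theta\diag(Q_{\theta'}-Q_\theta)W_{\theta'}$, where $\diag$ keeps the diagonal part, we have $\|W_\theta-W_{\theta'}\|\leq C\|Q_\theta-Q_{\theta'}\|$.

Put $V=\|y\|+\|Y\|$. By \eqref{eq:basic} and Lemma \ref{lem:operators}, the two vectors $W_\theta Q_\theta y$ and $T_\theta Q_\theta y-Y$ have norm at most $C\Lambda^{1/2}V$, and they are Lipschitz in $\theta$ with constant $C\Lambda^{3/2}V$. So $G_\theta$ is Lipschitz with constant $C\Lambda^2V^2/n$. It remains to note that $\EE V^2\leq Cn$ and $\Lambda=O_p(\log n)$.
\end{proof}

In the next two lemmas $\theta$ is fixed, and we omit it from $Q_\theta$ and $\hat y_{\theta,S}$.

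\begin{lem} \label{lem:stability}
Let $m\in\{n,n+1\}$. For distinct $i,j\in[m]$, define the leave-one-out and leave-two-out residuals
\[
e_i=y_i-\hat y_{[m]\setminus\{i\}}(X_i),\qquad e_{ij}=y_i-\hat y_{[m]\setminus\{i,j\}}(X_i).
\]
Then $\EE e_i^4\leq C$ and $\EE(e_i^2-e_{ij}^2)^2\leq C/n$.
\end{lem}

\begin{proof}
Let $u=Qy$. Applying \eqref{eq:block} to $B=\{i\}$ and to $B=\{i,j\}$ gives
\[
Q_{ii}e_i=u_i=Q_{ii}e_{ij}+Q_{ij}e_{ji},
\]
together with $1/Q_{ii}\leq C$, $|e_i|\leq C|u_i|$ and $|e_{ij}|+|e_{ji}|\leq C(|u_i|+|u_j|)$. Hence
\[
|e_i^2-e_{ij}^2|=\frac{|Q_{ij}|}{Q_{ii}}\,|e_{ji}|\,|e_i+e_{ij}|\leq C|Q_{ij}|\,(u_i^2+u_j^2).
\]
The matrix $Q$ is symmetric, and $\sum_jQ_{ij}^2\leq\|Q\|^2\leq C$ for each $i$. Squaring and summing, we obtain the deterministic inequality
\begin{equation} \label{eq:key}
\sum_ie_i^4+\sum_{i\neq j}(e_i^2-e_{ij}^2)^2\leq C\sum_iu_i^4 .
\end{equation}
Given $X_1,\dots,X_m$, the vector $u$ has law $\N(0,QR_0Q)$. So, by \eqref{eq:basic},
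\[
\EE\sum_iu_i^4=3\,\EE\sum_i(QR_0Q)_{ii}^2\leq3\,\EE\|QR_0Q\|_F^2\leq C\,\EE\|R_0\|_F^2\leq Cn .
\]
The pairs $(X_i,y_i)$ are exchangeable. Thus the $m$ terms of the first sum in \eqref{eq:key} have the same mean, and so do the $m(m-1)$ terms of the second. Both bounds follow.
\end{proof}

\begin{lem} \label{lem:pointwise}
We have $\EE G_\theta^2\leq C/n$.
\end{lem}

\begin{proof}
The pairs $Z_i=(X_i,\epsilon_i)$, $i\in[n+1]$, are independent of each other and of $Y$. Let $\EE_i$ denote integration over $Z_i$ alone, that is, conditional expectation given $Y$ and $(Z_k)_{k\neq i}$. For $S\subset[n]$ and any $i\in[n+1]\setminus S$,
\[
\EE_i\left(y_i-\hat y_S(X_i)\right)^2=\delta_0+\frac1n\int_{\X_n}\left(Y(t)-\hat y_S(t)\right)^2dt=:\Risk(S).
\]
In particular $\Risk([n])=\delta_0+E_{n,\theta}$. With the residuals of Lemma \ref{lem:stability} for $m=n$, let
\[
h_i=e_i^2-\EE_ie_i^2,\qquad h_{ij}=e_{ij}^2-\EE_ie_{ij}^2 .
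\]
Then
\begin{equation} \label{eq:split}
G_\theta=\frac1n\sum_{i=1}^nh_i+\frac1n\sum_{i=1}^n\big\{\Risk([n]\setminus\{i\})-\Risk([n])\big\}.
\end{equation}

Consider the first average. The operator $\mathrm{Id}-\EE_i$ is an orthogonal projection on square integrable random variables, so that Lemma \ref{lem:stability} gives $\EE h_i^2\leq C$ and $\EE(h_i-h_{ij})^2\leq C/n$. For $i\neq j$, the variable $h_{ij}$ does not depend on $Z_j$, while $\EE_jh_j=\EE_jh_{ji}=0$. Hence $h_{ij}$ is orthogonal to $h_j$ and to $h_{ji}$. In the same way, $h_{ji}$ is orthogonal to $h_i$. By the Cauchy-Schwarz inequality,
\[
\EE(h_ih_j)=\EE\big[(h_i-h_{ij})(h_j-h_{ji})\big]\leq C/n .
\]
The first average in \eqref{eq:split} therefore has second moment at most $n^{-2}\{nC+n^2C/n\}\leq C/n$.

For the second average, we use the residuals for $m=n+1$. Its $i$th term equals $\EE_{n+1}(e_{n+1,i}^2-e_{n+1}^2)$. By Jensen's inequality and Lemma \ref{lem:stability}, each term has second moment at most $C/n$, and hence so does the average.
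\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:CV}]
By Lemmas \ref{lem:lipschitz} and \ref{lem:pointwise}, $G_\theta$ satisfies the hypotheses of Lemma \ref{lem:grid}. Since $CV_\theta-E_{n,\theta}-G_\theta=\delta_0$ does not depend on $\theta$, that lemma gives both assertions.
\end{proof}

\subsection{Technical results} \label{subsection:technical}

\begin{lem} \label{lem:operators}
We have $\Lambda=O_p(\log n)$ and, for all $\theta,\theta'\in\Theta$,
\[
\|Q_\theta-Q_{\theta'}\|\leq C\Lambda|\theta-\theta'|,\qquad
\|T_\theta\|\leq\Lambda^{1/2},\qquad
\|T_\theta-T_{\theta'}\|\leq\Lambda^{1/2}|\theta-\theta'| .
\]
\end{lem}

\begin{proof}
The function $\psi$ is non-negative, even, bounded and integrable, so that $e^\psi-1$ is integrable. Conditioning on $X_i$, we find
\[
\EE\exp\Big(\sum_{j=1}^n\psi(X_i-X_j)\Big)\leq e^{\psi(0)}\Big(1+\frac1n\int_{\RR^d}(e^\psi-1)\Big)^{n-1}\leq C .
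\]
Summing over $i$ gives $\EE e^\Lambda\leq Cn$, whence $\EE\Lambda\leq\log(Cn)$ by Jensen's inequality.

For $a\in\RR^n$, the inequality $2|a_ia_j|\leq a_i^2+a_j^2$ yields
\[
\sum_{i,j}|a_ia_j|\,\varphi(X_i-X_j)+\int_{\RR^d}\Big(\sum_j|a_j|\,\varphi(t-X_j)\Big)^2dt
=\sum_{i,j}|a_ia_j|\,\psi(X_i-X_j)\leq\Lambda\|a\|^2 .
\]
By Condition \ref{cond:model}, the bound on the integral gives the two estimates for $T_\theta$. The bound on the first sum gives $\|R_\theta-R_{\theta'}\|\leq(\Lambda+C)|\theta-\theta'|$, since this matrix is symmetric and $\delta_\theta$ is Lipschitz. We conclude with $Q_\theta-Q_{\theta'}=Q_\theta(R_{\theta'}-R_\theta)Q_{\theta'}$, \eqref{eq:basic} and $\Lambda\geq1$.
\end{proof}

\begin{lem} \label{lem:grid}
For each $n$, let $(G_\theta)_{\theta\in\Theta}$ be a random function with Lipschitz constant $M_n=O_p((\log n)^2)$, such that $\EE G_\theta^2\leq C/n$ for all $\theta$. Then $\sup_\theta|G_\theta|=O_p(\rho_n)$. If moreover $F_\theta-H_\theta-G_\theta$ does not depend on $\theta$, for two random functions $F$ and $H$, and if $\hat\theta$ minimizes $F_\theta$, then $H_{\hat\theta}=\inf_\theta H_\theta+O_p(\rho_n)$.
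\end{lem}

\begin{proof}
Let $\eta=n^{-1/(p+2)}$. Choose a grid $\Theta_n\subset\Theta$ of at most $C\eta^{-p}$ points, such that every point of $\Theta$ is within distance $\eta$ of $\Theta_n$. Then
\[
\sup_{\theta\in\Theta}|G_\theta|\leq\Big(\sum_{\theta\in\Theta_n}G_\theta^2\Big)^{1/2}+\eta M_n .
\]
The sum has mean at most $C\eta^{-p}/n=C\eta^2$, which proves the first claim. For the second, every $\theta\in\Theta$ satisfies
\[
H_{\hat\theta}-H_\theta=(F_{\hat\theta}-F_\theta)-(G_{\hat\theta}-G_\theta)\leq2\sup_{\theta'\in\Theta}|G_{\theta'}| . \qedhere
\]
\end{proof}

\end{document}
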